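\documentclass[aps,prb,amsmath,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\e}{\mathbf e}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\E}{\mathcal E}
\begin{document}

\title{Spin Transport in Strongly Disordered Two-Dimensional Hopping Systems with Rashba Interaction of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate equations for electrons hopping between randomly placed sites with Rashba spin-orbit interaction are solved in the limit of strong disorder, at zero electric field. The spin polarization is obtained on all exponential time scales in terms of percolation clusters, and the rates of its exponential stages are derived with their exact prefactors. The known description by the frequency dependent charge diffusion constant is shown to require a Rashba length that is exponentially large in the disorder parameter. Even then it has to be corrected for a fraction of immobile spins. There are four regimes of the coupling, with sharp boundaries. In three of them the spin component normal to the plane outlives the in-plane components. No closure approximation is used.
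\end{abstract}
\maketitle

\section{Introduction}

Localized electrons keep their spin for a long time, which makes hopping systems attractive for spintronics.\cite{Zutic} With Rashba spin-orbit interaction (SOI), each hop turns the spin by an angle proportional to the hopping length.\cite{DBB} The question is how these rotations add up when the hopping rates are spread over many orders of magnitude.

Beckmann, Damker, and B\"ottger\cite{BDB} argued that disorder enters only through the frequency dependent coefficients of charge transport, provided the Rashba length $1/K$ is large compared with the typical hopping length $R_t$. Their derivation neglects the rotation accumulated around closed paths. Shklovskii\cite{Shk} likewise related the spin relaxation rate to the hopping conductivity.

The closest later work is that of Lyubinskiy, Dmitriev, and Kachorovskii\cite{LDK} (see also Refs.~\onlinecite{Lyu,Kav}). They found that an averaged relaxation rate exists only at very small coupling. At larger coupling the decay is non-exponential and nearly independent of the SOI, because it is limited by escape into a rapidly relaxing subsystem. This picture, and relaxation in small closed groups of sites, are due to these authors. Rotations around triads also underlie the theory of spin-charge conversion in hopping systems.\cite{SG,SSG} Rigorous limit theorems exist for charge transport\cite{Fag} and, on lattices, for the area swept by the path,\cite{DOP,BBOS} but they keep the disorder fixed. To our knowledge, neither the full decay curves nor the exact rates have been derived for strong disorder.

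Here we derive both, with proofs, for the model simulated in Ref.~\onlinecite{BDB}. Section~\ref{sectrans} states the model. Section~\ref{sectotal} gives the polarization on a logarithmic time scale, for strong and for weak SOI. Section~\ref{secmacro} resolves the steps of these curves, which yields the corrected macroscopic equation.

It turns out that $KR_t\ll1$ is far from sufficient. Let $e^{-\xi_c}$ be the critical hopping rate of percolation theory,\cite{AHL} in units of the attempt frequency, and measure lengths in units of the site spacing. Charge diffusion then controls the in-plane spin only for $K\ll e^{-\xi_c/2}$, and the normal spin only for $K\ll e^{-\xi_c/4}$.

Section~\ref{secdisc} discusses the scope of the results. The four appendices contain the proofs.

\section{The transport equations}
\label{sectrans}

The sites $\R_m$ form a Poisson process in the plane. Their density and the attempt frequency are set to unity. With $\R_{nm}=\R_n-\R_m$, the spin on site $m$ obeys\cite{DBB,BDB}
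\begin{equation}
\frac{d}{dt}\boldsymbol\rho_m=\sum_nW_{nm}\left[\hat D(\R_{nm})\boldsymbol\rho_n-\boldsymbol\rho_m\right],\qquad W_{nm}=e^{-\alpha R_{nm}},
\label{rate}
\end{equation}
\begin{equation}
\hat D(\R)=e^{\hat A(\R)},\qquad \hat A(\R)v=k(\e_z\times\R)\times v,\qquad k=2K.
\end{equation}
The disorder parameter is $\alpha$, and all limits refer to $\alpha\to\infty$. Brackets denote the average over sites and disorder. For the initial condition $\boldsymbol\rho_m(0)=e^{i\q\cdot\R_m}\e$ we define the propagator by
\begin{equation}
\hat S(t|\q)\,\e=\langle e^{-i\q\cdot\R_m}\boldsymbol\rho_m(t)\rangle .
\end{equation}
We write $S_1=S_{xx}$ and $S_2=S_{zz}$. The index $j=1,2$ always distinguishes in-plane from normal polarization.

At zero field, and up to the sign convention for $K$, the result of Ref.~\onlinecite{BDB} reads in Laplace space
\begin{equation}
\hat S(s|\q)\approx[s+D(s)\hat M]^{-1},\qquad
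\hat M=q^2+4K^2(1+\e_z\circ\e_z)-2i\hat A(\q).
\label{old}
\end{equation}
The eigenvalues of $\hat M$ are $q^2+4K^2$ and $q^2+6K^2\pm2K\sqrt{K^2+4q^2}$. Each exceeds a positive constant times $p^2$, where $p=\max(K,q)$. The charge diffusion constant has the standard variational form\cite{DFGW,FSS}
\begin{equation}
D(s)=\min_f\Big\langle sf_m^2+\frac12\sum_nW_{nm}(\e_x\cdot\R_{nm}+f_n-f_m)^2\Big\rangle .
\label{Ds}
\end{equation}
Here and below, fields such as $f$ are covariant: $f_m$ depends only on the configuration as seen from site $m$.

Equation~(\ref{old}) neglects the rotation $\hat H=\hat D(\x_1-\x_0)\hat D(\x_2-\x_1)\cdots\hat D(\x_0-\x_n)$ around a closed polygon. Let the polygon have perimeter $\Lambda$, signed area $a$, centroid $\mathbf c$, and first moment $\mathbf b=a(\mathbf c-\x_0)$. Then (App.~\ref{approt})
\begin{equation}
\hat Hv=v+(k^2a\,\e_z+k^3\mathbf b)\times v+O(k^4\Lambda^4|v|).
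\label{loop}
\end{equation}
One loop therefore affects the in-plane spin at order $K^2$, but conserves the spin along an axis close to $\e_z$. Relaxing the normal spin takes two loops, and is an effect of order $K^3$ in the angle.

An \emph{$r$-cluster} is a connected component of the graph of all bonds shorter than $r$. A \emph{loop} is a closed self-avoiding path of at least three bonds. Let $r_c\approx1.2$ be the percolation threshold, so that $\xi_c=\alpha r_c$, and let $\theta(r)$ be the fraction of sites in infinite $r$-clusters. We use the following known facts.\cite{MR,Pen,PP}

(P1) For $r<r_c$, the size of the cluster of a given site has an exponentially decaying tail.

(P2) For $r>r_c$, the infinite cluster is unique, and $\theta$ is positive and continuous. A rectangle of fixed shape and large size $\ell$ is crossed by a path except with probability $e^{-c\ell}$. With probability tending to one, a square of side $\ell$ contains only one component of diameter above $\ln^2\ell$.

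\section{Total Spin Evolution}
\label{sectotal}

Time is measured on the logarithmic scale
\begin{equation}
t=e^{\alpha r+o(\alpha)},\qquad r>0.
\end{equation}
The total spin corresponds to $\q=\mathbf0$. We keep $\q$ for use in Sec.~\ref{secmacro}.

First let $K>0$ and $\q$ be fixed and arbitrary. Call a spin texture $\psi$ on a cluster $C$ \emph{parallel} if $\hat D(\R_{nm})\psi_n=\psi_m$ on each of its bonds. Almost surely the number $d(C)$ of independent parallel textures is 3 for a tree, 1 for a cluster with one loop, and 0 otherwise. Choose them real and orthonormal on each site. Then
\begin{equation}
\hat S(t|\q)\to\Big\langle\sum_{i=1}^{d(C)}\mathbf m_i\circ\mathbf m_i^*\Big\rangle,\qquad
\mathbf m_i=\frac1{|C|}\sum_{n\in C}e^{-i\q\cdot\R_n}\psi_n^{(i)},
\label{res1}
\end{equation}
where $C$ is the $r$-cluster of the site over which the average runs. Thus, for any fixed SOI, the polarization decays smoothly in $\ln t$ and survives only on finite clusters with at most one loop.

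Now let $K\to0$, with
\begin{equation}
K=e^{-\alpha\kappa+o(\alpha)},\qquad q=e^{-\alpha y+o(\alpha)},\qquad \kappa'=\min(\kappa,y),
\end{equation}
where $0\le\kappa<\infty$ and $0<y\le\infty$. The value $y=\infty$ includes $q=0$. A \emph{1-sink} is a loop of bonds shorter than $r-4\kappa$. A \emph{2-sink} is a pair of different loops of bonds shorter than $r-6\kappa$ that lie in the same $(r-2\kappa)$-cluster. Let $P_j(r,\kappa)$ be the probability that the $r$-cluster of a site is finite and contains no $j$-sink. Then the off-diagonal elements of $\hat S$ and the difference $S_{yy}-S_{xx}$ tend to zero, and
\begin{equation}
S_j\to\begin{cases}1,&r<r_j,\\ P_j(r,\kappa),&r>r_j,\end{cases}
\qquad r_j=\min\{(2j+2)\kappa,\;r_c+2\kappa'\}.
\label{res2}
\end{equation}
Equations~(\ref{res1}) and (\ref{res2}) are proved in App.~\ref{applog}.

Let us compare this with Eq.~(\ref{old}). For $r'<r_c$, a field $f$ that moves each site to the center of its $r'$-cluster gives $D(s)=O(s+e^{-(\alpha-1)r'})$ in Eq.~(\ref{Ds}). For $r>r_c$, App.~\ref{apphom} gives $D(1/t)=e^{-\alpha r_c+o(\alpha)}$. Equation~(\ref{old}) therefore predicts a single step from 1 to 0 at $r=r_c+2\kappa'$, for all components. At $q=0$, even the position of this step is correct only if
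\begin{equation}
\kappa\ge r_c/(2j).
\end{equation}

The case $\kappa=0$ contains all couplings that vanish as a power of $1/\alpha$, and it satisfies $KR_t\to0$. Here $S_1$ tends to the probability that the $r$-cluster is a tree, and $S_2$ to the probability that it has at most one loop. Counting triangles gives, for small $r$,
\begin{equation}
P_1(r,0)=1-\frac{\pi^2}{2}\Big(1-\frac{3\sqrt3}{4\pi}\Big)r^4+O(r^6),\qquad P_2(r,0)=1-O(r^6).
\end{equation}

The anisotropy also changes. Equation~(\ref{old}) makes the normal spin decay twice as fast as the in-plane spin. In fact, for $q=0$ and $0<\kappa<r_c/2$, its decay begins \emph{later}, by the factor $\exp[\alpha\min(2\kappa,r_c-2\kappa)+o(\alpha)]$.

\section{Macroscopic Equation and Relaxation Rates}
\label{secmacro}

If $r_j>r_c$, the limit (\ref{res2}) has a step of height $\theta=\theta(r_j)$, at which the infinite cluster loses its polarization. We now give the shape of this step. Each formula holds for times of the order of its own decay time. The proofs are in App.~\ref{appexp}.

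We begin with decay by diffusion. Let $D$ be the value of $D(s)$ at $s=e^{-\alpha r_j}$. If $r_c+2\kappa'<4\kappa$, then
\begin{equation}
\hat S(t|\q)=1-\theta+\theta\exp\big(-tD\hat M/\theta\big)+o(1).
\label{res3}
\end{equation}
This is the corrected form of Eq.~(\ref{old}). The vectorial structure found in Ref.~\onlinecite{BDB} is confirmed in this regime. It applies, however, only to the mobile fraction $\theta$, whose diffusion constant is $D/\theta$. The frequency dependence of $D(s)$ does not reproduce the immobile part, since $D(s)$ is asymptotically constant at these frequencies.

If $4\kappa<r_c+2\kappa'<6\kappa$, the mobile in-plane spin has already relaxed, and
\begin{equation}
S_2(t|\q)=1-\theta+\theta\exp\big[-tD(q^2+8K^2)/\theta\big]+o(1).
\label{res4}
\end{equation}
The precession term $\hat A(\q)$ has dropped out, and the normal spin diffuses as a damped scalar.

Next we consider decay by loops. For a finite set $T$ of sites, let $a_{nm}$ and $\mathbf b_{nm}$ be the signed area and the first moment about $\x$ of the triangle $(\x,\R_m,\R_n)$. Define
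\begin{equation}
g_1(T)=\min_\phi\sum W_{nm}(a_{nm}+\phi_n-\phi_m)^2,\qquad
g_2(T)=\min_{\x,\boldsymbol\phi}\sum W_{nm}|\mathbf b_{nm}+\boldsymbol\phi_n-\boldsymbol\phi_m|^2,
\label{g}
\end{equation}
where the sums run over all pairs in $T$. These are the Joule heats of a resistor network with batteries $a_{nm}$ or $\mathbf b_{nm}$. For a triad, $g_1=a^2/\sum W_{nm}^{-1}$ and $g_2=0$. With $\R_1=\mathbf0$, $d\mu_n=d^2R_2\cdots d^2R_n/n!$, and $\alpha$ set to 1, we introduce the pure numbers
\begin{equation}
c_3=\int g_1\,d\mu_3,\qquad c_4=\int g_2\,d\mu_4,\qquad
c_{33}=\frac12\iint\frac{g_1g_1'}{g_1+g_1'}\,d\mu_3\,d\mu_3'.
\end{equation}
For $q=0$ and $r_c/(2j+2)<\kappa<r_c/(2j)$ the result is
\begin{equation}
S_j(t)=1-\theta+\theta e^{-\Gamma_jt}+o(1),\qquad
\Gamma_1=\frac{16c_3K^4}{\alpha^8},\qquad
\Gamma_2=\frac{64(c_4+c_{33}\Xi)K^6}{\alpha^{12}}.
\label{res5}
\end{equation}
Here $\Xi$ is the sum $\sum_nR_{nm}^2$ over the $4\kappa$-cluster of site $m$, averaged over the sites $m$ of the infinite $6\kappa$-cluster. The rate $\Gamma_1$ comes from compact triads. In $\Gamma_2$, compact tetrads and pairs of distant triads contribute at the same order. Keeping only the largest term of $\sum W_{nm}^{-1}$ gives $c_3^+/3<c_3<c_3^+$, with $c_3^+=1260\pi(\pi/6-3\sqrt3/16)\approx787$.

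\begin{table}[h]
\caption{Decay rate of the mobile polarization at $q=0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Coupling&In-plane spin&Normal spin\\ \hline
$0\le\kappa<r_c/6$&none (smooth in $\ln t$)&none (smooth in $\ln t$)\\
$r_c/6<\kappa<r_c/4$&none (smooth in $\ln t$)&$\Gamma_2$\\
$r_c/4<\kappa<r_c/2$&$\Gamma_1$&$8DK^2/\theta$\\
$r_c/2<\kappa$&$4DK^2/\theta$&$8DK^2/\theta$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects the regimes. Equation~(\ref{res2}) also fixes the spin relaxation length, understood as the period below which a spin grating starts to decay earlier than a uniform polarization. For $\kappa>r_c/(2j+2)$ it is
\begin{equation}
\lambda_j=\min\big\{K^{-1},\;K^{-j-1}e^{-\xi_c/2}\big\}\,e^{o(\alpha)}.
\end{equation}
Once loops dominate, this length falls exponentially with disorder, whereas Eq.~(\ref{old}) gives a length of order $1/K$ throughout.

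\section{Discussion}
\label{secdisc}

We have determined the spin propagator of a strongly disordered Rashba hopping system, from couplings of order one down to exponentially small ones. Charge transport governs the spin only in the lower rows of Table~\ref{tab}. Elsewhere the decay is set by the loops of the percolation clusters, and its anisotropy is reversed.

The results are asymptotic in $\alpha$, and no rate of convergence is given. At the three boundary values of $\kappa$, Eq.~(\ref{res2}) holds, but the crossover between the exponential laws has not been derived. Electric fields and energy disorder are not treated. Hyperfine and exchange interactions are absent from Eq.~(\ref{rate}), and will cut off the longest times in a real sample.

A rough estimate, which is not part of the proofs, indicates where loops begin to matter. Take $K=0.1$, $c_3\approx500$, and $D\approx e^{-\xi_c}$, ignoring the prefactor of $D$. Then $\Gamma_1$ overtakes $4DK^2$ near $\alpha\approx16$. This is consistent with the agreement that Ref.~\onlinecite{BDB} found in simulations with $\alpha\le7$. For rates $e^{-2R/a_B}$ it corresponds to a site spacing of about eight localization radii $a_B$, which is ordinary for light doping.

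\appendix

\section{Products of rotation matrices}
\label{approt}

Put $\x_0=\mathbf0$, and let $\hat U$ be the partial product up to the point $\x$ of the polygon. Then $d\hat U=\hat U\,dX$ with $X=\hat A(\x)$. The matrix $\hat V=\hat Ue^{-X}$ starts at 1, ends at $\hat H$, and obeys
\begin{equation}
\hat V^{-1}d\hat V=\tfrac12[X,dX]+\tfrac13[X,[X,dX]]+O(k^4|\x|^3|d\x|).
\end{equation}
The two commutators generate rotations with vectors $k^2(\x\wedge d\x)\e_z$ and $k^3(\x\wedge d\x)\x$. Since $a=\frac12\oint\x\wedge d\x$ and $\mathbf b=\frac13\oint(\x\wedge d\x)\x$, Eq.~(\ref{loop}) follows.

Almost surely every loop has $a\ne0$, and different loops have different centroids. Indeed, $a$ is a quadratic form of rank at least four in the site coordinates, so it is a nonzero irreducible polynomial. The forms $a$ and $a'$ of different loops are not proportional. Suppose that $a'\mathbf b-a\mathbf b'$ vanished identically, with moments taken about the origin. Then $a$ would divide $\mathbf b$, and $a'$ would divide $\mathbf b'$. A loop of four or more sites can be laid out as a figure eight with $a=0$ and $\mathbf b\ne\mathbf0$, so both loops would be triangles. But different triangles have different centroids.

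Refer two such loops to a common base point by a connecting path. By Eq.~(\ref{loop}), the axial vectors of the antisymmetric parts of $\hat H$ and $\hat H'$ have the cross product $k^5aa'\,\e_z\times(\mathbf c'-\mathbf c)+O(k^6)$. This product is analytic in the variables $k\R_m$ and does not vanish identically. For any fixed $K$ it is therefore nonzero almost surely, and the two rotations have no common fixed vector. In the same way $\hat H\ne1$ for a single loop. This gives the values of $d(C)$.

Finally, choose a point $\x$ and substitute $\boldsymbol\rho_m=\hat D(\x-\R_m)w_m$. Then
\begin{equation}
|\hat D(\R_{nm})\boldsymbol\rho_n-\boldsymbol\rho_m|=|\hat H_{nm}w_n-w_m|,
\label{gauge}
\end{equation}
where $\hat H_{nm}$ belongs to the triangle $(\x,\R_m,\R_n)$.

\section{Coarse graining of the charge network}
\label{apphom}

We need to know that the network is homogeneous on a scale $e^{o(\alpha)}$. The method, which compares two subadditive quantities at a scale where both are nearly constant, is that of Armstrong and Smart\cite{AS} and Armstrong and Kuusi.\cite{AK} We adapt it to the hopping network.

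Write $\Delta f=f_n-f_m$ and fix $r_*>r_c$. Sums over a square $Q$ run over the bonds shorter than $r_*$ with midpoint in $Q$. We construct a number $D=e^{-\alpha r_c+o(\alpha)}$ and a randomly shifted tiling by squares of side $L=e^{o(\alpha)}$, $L\to\infty$. Each square is ``good'' except with probability $e^{-\alpha^2}$, and the following statements hold.

(H1) There are positions $\y_m=\R_m+O(L)$ with $\frac12\langle\sum_nW_{nm}\Delta\y\circ\Delta\y\rangle\le D[1+o(1)]$.

(H2) There are currents $J^x,J^y$ on the bonds of good squares, bounded by $e^{o(\alpha)}$ and conserved except next to bad squares. They satisfy $\frac12\langle\sum_nJ^iJ^{i'}/W_{nm}\rangle=[\delta_{ii'}+o(1)]/D$, and $\sum_QJ^i\Delta\R=L^2[\e_i+o(1)]$ in each good square. In such a square, all current carrying bonds and all sites of the infinite $r_*$-cluster are joined, within distance $L$, by bonds shorter than $r_*$.

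Trial fields may depend on the random shift, since averaging over it lowers a convex functional. Inserting (H1) into Eq.~(\ref{Ds}) gives $D(s)\le D[1+o(1)]+O(sL^2)$. For the reverse bound, pair $J^x$ with $\e_x\cdot\Delta\R+\Delta f$ for the minimizer $f$. The result is $1+o(1)$, and the Schwarz inequality applies. Hence
\begin{equation}
D(s)/D\to1\quad\text{for } s=e^{-\alpha r+o(\alpha)},\ r>r_c .
\end{equation}

\subsection{Good squares}

Put $\ell=\alpha^3$ and $r_\pm=r_c\pm\eta$, and lay a randomly shifted grid of spacing $\ell$. A square made of grid cells is good if three conditions hold within distance $100\ell$ of it. Every rectangle of two cells is crossed lengthwise by bonds shorter than $r_+$. Every $r_-$-cluster has diameter below $\ell$. No cell holds more than $2\ell^2$ sites.

By (P1) and (P2), we can let $\eta\to0$ so slowly that $\eta\alpha\ge\ln\alpha$ and that squares of side up to $e^\alpha$ are good except with probability $e^{-\alpha^2}$. The symbol $\Pi$ stands for any factor $e^{O(\eta\alpha)}$. It absorbs powers of $\alpha$.

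If two segments $mn$ and $m'n'$ intersect, then
\begin{equation}
R_{mm'}+R_{nn'}\le R_{mn}+R_{m'n'}.
\label{cross}
\end{equation}
The crossing paths thus belong to one $r_+$-cluster, the \emph{core}, and they encircle every cell.

Starting from a site $m$, keep adding the site nearest to the set already reached, until a core site is added. This site is the \emph{anchor} of $m$. If an added bond $mn$ crosses a core bond $m'n'$, then $R_{mn}\le R_{mm'}$, and Eq.~(\ref{cross}) puts $n$ in the core. The process therefore stays within distance $O(\ell)$. Its bonds belong to the minimal spanning tree of the network with the core contracted to a point. By the cycle property of that tree, two sites $m,n$ with different anchors reach them through bonds no longer than $R_{nm}$.

Let $\z_m$ be the grid point nearest to the center of the $r_-$-cluster of the anchor of $m$. The \emph{terminal} of a grid point is the core site nearest to it. The construction has the following property.

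(G) If $\z_m\ne\z_n$, then $R_{nm}\ge r_-$. Moreover, $m$ is joined to the terminal of $\z_m$, within distance $O(\ell)$, by bonds no longer than $\max(R_{nm},r_+)$. Their rates are at least $W_{nm}/\Pi$.

Finally, let $J_0^i$ be the flow that sends the current $\ell$ along the shortest core path from the terminal of each grid point $\z$ to that of $\z+\ell\e_i$. For a good square $Q$ of side $L'$, telescoping along rows gives
\begin{equation}
|Q|^{-1}\sum_QJ_0^i\,\Delta\z=\e_i+O(\Pi/L'),
\label{tele}
\end{equation}
and the same with $\Delta\R$ in place of $\Delta\z$.

\subsection{Choice of the scale}

For a good square define two $2\times2$ matrices by
\begin{equation}
\mathbf n\cdot\hat\sigma(Q)\mathbf n=\min_f\frac1{|Q|}\sum_QW(\mathbf n\cdot\Delta\z+\Delta f)^2,\qquad
\mathbf n\cdot\hat\varrho(Q)\mathbf n=\min_c\frac1{|Q|}\sum_Q\frac{(\mathbf n\cdot\mathbf J_0+c)^2}{W}.
\label{cell}
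\end{equation}
Here $f$ vanishes outside $Q$ and within $r_*$ of its boundary, and $c$ is a current on the bonds of $Q$ that is conserved at every site. Both matrices are set to zero for bad squares.

They depend only on sites within $O(\ell)$ of $Q$. They obey $\hat\sigma\le\Pi e^{-\alpha r_c}$ by (G), and $\hat\varrho\le\Pi e^{\alpha r_c}$. Each is at most the average of its values on the subsquares, because the minimizers of the subsquares can be joined into a trial field. The sum (\ref{tele}) is unchanged by $f$ and $c$, so that $\sigma_{xx}\varrho_{xx}\ge1-O(\Pi/L')$ in a good square.

For side $2^\nu\ell$ the means of the two matrices are scalars $\sigma_\nu$ and $\varrho_\nu$, by square symmetry. Let $\sigma_\nu^+$ and $\varrho_\nu^+$ be the $L^8$ norms of their traces. All four sequences are nonincreasing. Put $X_\nu=\ln(\sigma_\nu\varrho_\nu\sigma_\nu^+\varrho_\nu^+)$, $\delta=\eta^{1/3}$, and $N=\lceil\delta\alpha\rceil$. The bounds above give $X_0-X_N=O(\eta\alpha)$.

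Choose $\nu\le N$ to maximize $X_\nu+\delta\nu$. Then $\nu\ge N/2$, and each of the four sequences satisfies
\begin{equation}
x_\nu\le x_{\nu-l}\le e^{\delta l}x_\nu,\qquad 0\le l\le\nu .
\label{flat}
\end{equation}
Set $L=2^\nu\ell$, $\sigma=\sigma_\nu$, and $\varrho=\varrho_\nu$. Then $L=e^{o(\alpha)}$, and $L$ exceeds every power of $\Pi$.

By Rosenthal's inequality, the average of $\hat\sigma$ over $4^l$ subsquares deviates from its mean by $O(2^{-l}\sigma^+_{\nu-l})$ in $L^8$. Thus $\sigma_\nu^+\le2\sigma_{\nu-l}+O(2^{-l}\sigma_{\nu-l}^+)$. A large fixed $l$ and Eq.~(\ref{flat}) give $\sigma_\nu^+=O(\sigma)$.

Now take a square $Q'$ of side $2^{-l}L$, with $l$ fixed, and divide it a fixed number $l'$ of times. The average over the pieces is $\sigma[1+O(2^{-l'})+o(1)]$ in $L^8$. It exceeds $\hat\sigma(Q')$ by a nonnegative matrix of mean $o(\sigma)$. The same reasoning applies to $\hat\varrho$. Since $l'$ is arbitrary,
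\begin{equation}
\hat\sigma(Q')/\sigma\to1,\qquad\hat\varrho(Q')/\varrho\to1\quad\text{in probability.}
\label{conc}
\end{equation}

\subsection{Proof that $\sigma\varrho\to1$}

Take a good square $Q$ of side $L$, and $\mathbf n=\e_x$. Let $U=\e_x\cdot\z+f$ and $J=J_0^x+c$ be the minimizers in Eq.~(\ref{cell}). The current $I=W\Delta U$ is conserved inside $Q$, and $J=W\Delta V$ for some potential $V$. Limits in this subsection hold in probability.

For any current $I$ conserved inside a subsquare $Q'$, and any potential $V$, the Schwarz inequality gives
\begin{equation}
\Big|\frac1{|Q'|}\sum_{Q'}I\Delta\z\Big|^2\le\frac{|\hat\sigma(Q')|}{|Q'|}\sum_{Q'}\frac{I^2}W,\qquad
\Big|\frac1{|Q'|}\sum_{Q'}\mathbf J_0\Delta V\Big|^2\le\frac{|\hat\varrho(Q')|}{|Q'|}\sum_{Q'}W(\Delta V)^2.
\label{cg}
\end{equation}
For fixed $l$, compare $U$ and $J$ with the joined minimizers of the $4^l$ subsquares. By orthogonality and Eq.~(\ref{conc}), the differences have energies $o(\sigma L^2)$ and $o(\varrho L^2)$. Apply Eq.~(\ref{cg}) to these differences. It follows that, for our $I$ and $V$, the two averages on the left of Eq.~(\ref{cg}) are $\sigma[\e_x+o(1)]$ and $\varrho[\e_x+o(1)]$.

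We pass to continuum fields in the central square $Q_0$ of side $L/2$. Place each current $I$ on the segment from $\z_m$ to $\z_n$, and convolve with a smooth even kernel of width $\ell$. This gives a divergence free field $\boldsymbol{\mathcal I}$. Let $\mathcal V$ interpolate the terminal values of $V$ bilinearly.

By (G), the mean squares of $\boldsymbol{\mathcal I}/\sigma$ and $\nabla\mathcal V/\varrho$ are at most $\Pi$. Their averages over subsquares of side $L'$ differ from the normalized averages in Eq.~(\ref{cg}) only through boundary layers of width $O(\ell)$. The root mean square of this difference over the subsquares is at most $\Pi(\ell/L')^{1/2}$.

Let $F_l$ be the root mean square of the averages of $\boldsymbol{\mathcal I}/\sigma-\e_x$ over the subsquares of $Q_0$ of side $2^{-l}L$. We have shown that $F_l\to0$ for fixed $l$. In addition, its mean is $O(2^{l/4})$. For $l>\nu/2$ this follows from $F_l\le\Pi$. For $l\le\nu/2$ it follows from Eq.~(\ref{cg}), since the largest of the $4^l$ values $|\hat\sigma(Q')|$ has mean at most $4^{l/8}\sigma_{\nu-l}^+$. Therefore $\sum_l2^{-l/2}F_l\to0$.

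Rescale $Q$ to unit size. The last sum bounds the $H^{-1/2}$ norm, because a function of unit $H^{1/2}$ norm differs from its dyadic averages at level $l$ by $O(2^{-l/2})$ in $L^2$. Thus $\boldsymbol{\mathcal I}/\sigma\to\e_x$ in $H^{-1/2}$. The same holds for $\nabla\mathcal V/\varrho$. Up to a constant, $\mathcal V/(\varrho L)$ therefore tends to the rescaled coordinate $x$, locally in $H^{1/2}$.

Let $\varphi$ be a fixed smooth function of $\x/L$, supported inside $Q_0$, with integral $L^2$. Let $\varphi_m$ be its convolution with the kernel, evaluated at $\z_m$. A bar denotes the mean over the two ends of a bond. Conservation of $I$ gives
\begin{equation}
\sum_Q\bar\varphi\,J\Delta U=\sum_Q\bar\varphi\,I\Delta V=-\sum_Q\bar V\,I\Delta\varphi .
\end{equation}
On the right only bonds with $\z_m\ne\z_n$ contribute. By (G), $\bar V$ can be replaced on them by $\mathcal V$, with total error at most $\Pi L$. The right side is thus
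\[
-\int\mathcal V\,\boldsymbol{\mathcal I}\cdot\nabla\varphi\,d^2x+o(L^2)=L^2\sigma\varrho\,[1+o(1)].
\]
On the left, replace $J$ and $U$ by the joined minimizers, take $\varphi$ constant on each subsquare, and use Eq.~(\ref{tele}). The result is $L^2\{1+[o(1)+O(2^{-l})]\sqrt{\sigma\varrho}\}$. Since $l$ is arbitrary, $\sigma\varrho\to1$.

Set $D=\sigma$ and tile the plane. For (H1), take the minimizers $U$ for $\mathbf n=\e_x,\e_y$ as the components of $\y$ in good squares, and $\y=\R$ in bad ones. The maximum principle gives $\y=\R+O(L)$. Bad squares and bonds longer than $r_*$ contribute $o(D)$.

For (H2), take the minimizers $J$. They are potential flows, so they are bounded by the sum of their sources and vanish on components that $\mathbf J_0$ does not touch. The infinite $r_*$-cluster must cross the circuits of the core, and is joined to them by Eq.~(\ref{cross}). This completes the construction.

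\section{The polarization on the logarithmic time scale}
\label{applog}

\subsection{Slow fields}

Write $\boldsymbol\rho_m=e^{i\q\cdot\R_m}u_m$ and $\hat B(\R)=i\q\cdot\R+\hat A(\R)$. On covariant fields with the scalar product $(u,v)=\langle u_m^*\cdot v_m\rangle$, Eq.~(\ref{rate}) becomes $\dot u=-\mathcal Lu$. The operator $\mathcal L$ is self-adjoint, with quadratic form
\begin{equation}
\E(u)=\frac12\Big\langle\sum_nW_{nm}|\delta_{nm}u|^2\Big\rangle,\qquad\delta_{nm}u=e^{\hat B(\R_{nm})}u_n-u_m.
\end{equation}
Since $\langle\sum_nW_{nm}\rangle$ is finite, truncation shows that every field of finite norm and finite $\E$ is admissible. We have $\e^*\cdot\hat S\e'=(\e,e^{-t\mathcal L}\e')$.

Call a family of fields \emph{slow} if $|u_m|\le1$ and $t\E(u)$ is bounded. For a unit vector $\e'$ the field $e^{-t\mathcal L}\e'$ is slow, because it is an average of unit vectors and $xe^{-2x}\le1$. By Markov's inequality, a slow field satisfies
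\begin{equation}
|\delta_{nm}u|\le e^{-\alpha(r-R_{nm})/2+o(\alpha)}
\label{slow}
\end{equation}
on all bonds of a given square of side $e^{o(\alpha)}$, with probability tending to one.

Suppose that a field $v$ has two properties:

(i) it is approximated in norm, to any accuracy, by fields with $t\E\to0$;

(ii) $(\e-v,u)\to0$ for every slow $u$.

\noindent Since $\|e^{-t\mathcal L}w-w\|^2\le t\E(w)$ for every $w$, it follows that $\e^*\cdot\hat S\e'\to(v,\e')$. It remains to find $v$.

To check (i) on finite clusters, we may restrict $v$ to clusters with at most $1/\eta$ sites and with all loop areas above $\eta$ in modulus. We may also require that no distance from one of their sites to another site lies within $\eta$ of $r$, $r-2\kappa$, $r-4\kappa$, or $r-6\kappa$. The omitted fraction of sites vanishes as $\eta\to0$. Bonds longer than $r$ then contribute $O(e^{-(\alpha-1)(r+\eta)})=o(1/t)$ to $\E$.

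Note also that an infinite cluster almost surely contains four sites arbitrarily close together. Inserting three sites next to one of its sites shows that this has positive probability, and the event is translation invariant.

\subsection{Fixed coupling}

On each finite $r$-cluster, let $v$ be the orthogonal projection of $\e$ onto the fields with $\delta u=0$ on its bonds. On an infinite cluster let $v=0$. Property (i) is immediate.

By Eq.~(\ref{slow}), a slow field approaches this subspace on every finite cluster. On an infinite cluster it tends to zero, since two loops admit no parallel texture. Bounded convergence gives (ii). Writing out the projection yields Eq.~(\ref{res1}).

\subsection{Weak coupling}

Let $\e$ lie in the plane ($j=1$) or equal $\e_z$ ($j=2$).

\emph{The case $r<r_j$.} Take $v=\e$, so that (ii) is trivial. Choose $r'>0$ with $r-2\kappa'<r'<r_c$. On an $r'$-cluster with center $\x$, use the field $e^{\hat B(\x-\R_m)}\e$. By Eqs.~(\ref{gauge}) and (\ref{loop}), $\delta_{nm}$ is $O(K^{j+1})$ within a cluster. Between clusters it is $O(p)$. The constants are polynomial in the cluster sizes and in $R_{nm}$. By (P1), $\E=O(K^{2j+2}+p^2e^{-(\alpha-1)r'})=o(1/t)$, which proves (i).

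\emph{The case $r>r_j$, property (i).} Take $v=\e$ on finite $r$-clusters without a $j$-sink, and $v=0$ elsewhere. On a finite cluster the phases $e^{i\q\cdot\R}$ can be absorbed into the field.

For $j=1$, the bonds shorter than $r-4\kappa$ form a forest. Extend it to a spanning tree, and transport $\e$ in parallel along the tree. Every other bond is longer than $r-4\kappa+\eta$ and has $\delta_{nm}=O(K^2)$.

For $j=2$, the bonds shorter than $r-6\kappa$ form at most one loop in each $(r-2\kappa)$-cluster. Extend them to a connected spanning graph of that cluster without further loops. Transport along it the rotation axis of the loop, which is $\e_z+O(K)$, or $\e_z$ if there is no loop. The other bonds of that cluster are longer than $r-6\kappa+\eta$ and have $\delta_{nm}=O(K^3)$. Bonds between such clusters are longer than $r-2\kappa+\eta$ and have $\delta_{nm}=O(K)$. In both cases $t\E\to0$.

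\emph{Property (ii) on clusters with a sink.} Let $u$ be slow. Summing Eq.~(\ref{slow}) around a 1-sink gives $\hat Hu_m-u_m=o(K^2)$. By Eq.~(\ref{loop}) the in-plane part of $u_m$ tends to zero.

For a 2-sink, let $w$ and $w'$ be the values of the field on the two loops, in the gauge (\ref{gauge}). Equations~(\ref{slow}) and (\ref{loop}) give $[\e_z+k(\mathbf c-\x)]\times w=o(K)$, and likewise for $\mathbf c'$ and $w'$. The connecting path gives $w-w'=o(K)$. Since $\mathbf c\ne\mathbf c'$, it follows that $w\to0$.

In both cases the conclusion spreads to every site of the $r$-cluster, because $u_n-u_m\to0$ on its bonds. If $r>(2j+2)\kappa$, an infinite cluster contains a $j$-sink, and the proof is complete.

\emph{Property (ii) on the infinite cluster.} There remains $r>r_c+2\kappa'$ with $\kappa'>0$. We prove a more general bound. For $\kappa'>0$ and any $r_c<r_*<r$, a slow field with mean $\bar u$ on the infinite $r_*$-cluster satisfies
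\begin{equation}
\E(u)\ge D\left[\bar u^*\cdot\hat M\bar u-o(p^2)\right].
\label{lower}
\end{equation}
Multiply $\delta_{nm}u=\Delta u+\hat B(\R_{nm})u_n+O(p^2)$ by the current $J^i$ of (H2) and average. The first term is negligible by current conservation. The last is $p^2e^{o(\alpha)}=o(p)$.

On bonds shorter than $r_*$, the mean square of $\Delta u$ is exponentially small. In a good square, $u$ is therefore constant, up to an exponentially small mean error, on the connected set described in (H2). By the ergodic theorem this constant has mean $\bar u+o(1)$. Hence
\[
\frac12\Big\langle\sum_nJ^i\delta_{nm}u\Big\rangle=\hat B(\e_i)\bar u+o(p).
\]
Bessel's inequality and $\hat M=\sum_i\hat B(\e_i)^\dagger\hat B(\e_i)$ give Eq.~(\ref{lower}).

For $r>r_c+2\kappa'$ we have $\E(u)=o(Dp^2)$, so that $\bar u\to0$. Letting $r_*\to r$ proves (ii), and with it Eq.~(\ref{res2}).

\section{The exponential stages}
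\label{appexp}

Let $r=r_j$, and let $s$ be a fixed multiple of $Dp^2$ or of $\Gamma_j$. For a unit vector $\e$,
\begin{equation}
1-s\,\e^*\cdot\hat S(s)\e=\min_v\Phi(v),\qquad\Phi(v)=\|v-\e\|^2+\E(v)/s .
\end{equation}
The minimizer $u=s(s+\mathcal L)^{-1}\e$ is slow for $t=1/s$. The function $\e^*\cdot\hat S(t)\e$ is monotone. By the continuity theorem for Laplace transforms, it suffices to find the limit of $\min\Phi$, along subsequences on which $\hat M/p^2$ converges.

In all cases $r\le(2j+2)\kappa$, so there are no $j$-sinks. The trial fields of App.~\ref{applog} then remove the contribution of the finite $r$-clusters to $\Phi$. The trial fields below are restricted to the infinite $(r+\eta)$-cluster, at a cost $o(s)$ in $\E$. At the end we let $\eta\to0$ and use the continuity of $\theta$.

\subsection{Decay by diffusion}

Take $v_m=e^{\hat B(\y_m-\R_m)}w$, with a constant vector $w$ and the positions of (H1). Then
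\[
|\delta_{nm}v|\le|\hat B(\Delta\y)w|+|\hat Hw-w|,
\]
where $\hat H$ belongs to the quadrilateral $(\y_n,\y_m,\R_m,\R_n)$. By Eq.~(\ref{loop}), the second term has energy at most $K^4e^{o(\alpha)}$ in general, and at most $K^6e^{o(\alpha)}$ for $w\parallel\e_z$. This is $o(s)$ under the conditions of Eqs.~(\ref{res3}) and (\ref{res4}), respectively. By (H1), the first term has energy at most $D\,w^*\cdot\hat Mw\,[1+o(1)]$.

Equation~(\ref{lower}) and Jensen's inequality give the matching lower bound as $r_*\to r$. Hence
\begin{equation}
\min\Phi=\min_w\left[\theta|w-\e|^2+D\,w^*\cdot\hat Mw/s\right]+o(1).
\end{equation}
With all complex $\e$ and $w$ admitted, this is the Laplace transform of Eq.~(\ref{res3}). If $r>4\kappa$, the 1-sinks force the in-plane part of $\bar u$ to zero. The minimum is then taken over $w\parallel\e_z$, which gives Eq.~(\ref{res4}).

\subsection{Decay by loops}

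Now $q=0$, $r=(2j+2)\kappa>r_c$, and $r'=2j\kappa<r_c$. Let $C$ be the $r'$-cluster of a site, and let $\chi$ be the indicator of the infinite $r$-cluster.

\emph{Mean Joule heat.} We claim that
\begin{equation}
k^{2j+2}\langle\chi\,g_j(C)/|C|\rangle=\theta\,\Gamma_j\,[1+o(1)],
\label{mean}
\end{equation}
also when $\x$ in Eq.~(\ref{g}) is kept within unit distance of the convex hull of $C$.

Put $h=\alpha^{-1}\ln^2\alpha$, and call an $h$-cluster of at least three sites a \emph{clump}. A single battery creates no potential difference larger than its own voltage. The optimal potentials in Eq.~(\ref{g}) are therefore bounded by a polynomial in $|C|$. It follows that the bonds between different $h$-clusters, whose rates are below $e^{-\ln^2\alpha}$, can be deleted. For given $\x$, the Joule heat is then a sum over clumps. Up to powers of $|C|$, each clump contributes $O(h^4)$. For $j=2$ and $\x$ in the clump, it contributes $O(h^6)$.

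By the Mecke formula,\cite{LP} groups of $n$ sites occur with density $d\mu_n$, and the other sites are again Poisson. Together with (P1), this shows that $r'$-clusters containing clumps of at least $n_1,n_2,\dots$ sites have density $O(\prod_ih^{2n_i-2})$, also when weighted with any power of $|C|$. As $h\to0$, a clump connects to the other sites as a single site does.

For $j=1$, clumps of four or more sites contribute $O(h^{10})$. Rescaling lengths by $\alpha$ shows that triads contribute $\theta c_3\alpha^{-8}[1+o(1)]$.

For $j=2$, a single triad contributes nothing, since $\x$ can be its centroid. A single tetrad contributes $\theta c_4\alpha^{-12}[1+o(1)]$. To see that dominated convergence applies, split the tetrad at the longest bond of its minimal spanning tree, and put $\x$ at the centroid of the larger part. This bounds $g_2$ by a function that decays exponentially with the diameter.

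A cluster with two triads has
\[
g_2=\min_\x\left(g_1|\mathbf c-\x|^2+g_1'|\mathbf c'-\x|^2\right)=\frac{g_1g_1'}{g_1+g_1'}\,|\mathbf c-\mathbf c'|^2.
\]
The fraction is at most $\sqrt{g_1g_1'}$, which is integrable. Such clusters contribute $\theta c_{33}\Xi\,\alpha^{-12}[1+o(1)]$. All other clusters contribute $O(h^{14})$. This proves Eq.~(\ref{mean}). The calculation holds equally for radii $r\pm\eta$ and $r'\pm\eta$, and its constants are continuous at $\eta=0$.

\emph{Upper bound.} On each $(r'+\eta)$-cluster put $v_m=\hat D(\x-\R_m)w_m$, with
\[
w_m=\e+k^2\phi_m\,\e_z\times\e\quad(j=1),\qquad w_m=\e_z+k^3\boldsymbol\phi_m\times\e_z\quad(j=2).
\]
Here $\x$ and the potentials are optimal in Eq.~(\ref{g}), with $\x$ restricted as above. By Eqs.~(\ref{gauge}) and (\ref{loop}), the internal energy of the cluster is $k^{2j+2}g_j+O(K^{2j+3})$, with an error polynomial in $|C|$. Bonds between clusters cost $O(K^2e^{-(\alpha-1)(r'+\eta)})=o(\Gamma_j)$. Multiplying $v$ by a constant $\gamma$ gives
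\begin{equation}
\min\Phi\le\theta\min_\gamma\left[(\gamma-1)^2+\gamma^2\Gamma_j/s\right]+o(1)=\frac{\theta\,\Gamma_j}{s+\Gamma_j}+o(1).
\label{upper}
\end{equation}

\emph{Lower bound.} Consider the minimizer $u$ in a square whose side is a large fixed power of $\alpha$. The following statements hold with probability tending to one, and $\varepsilon$ denotes exponentially small quantities.

All $(r'-\eta)$-clusters $C$ in the square have at most $\alpha$ sites. On each of them use the gauge (\ref{gauge}), with $\x$ at one of its sites. Equation~(\ref{slow}) gives $w_n=w+O(K\varepsilon)$, with a vector $w$ common to the cluster. Therefore
\begin{equation}
\hat H_{nm}w_n-w_m=w_n-w_m+(k^2a_{nm}\e_z+k^3\mathbf b_{nm})\times w+O(K^3\varepsilon).
\end{equation}
For $j=1$, the leading battery term is $k^2a_{nm}\,\e_z\times w$. For $j=2$, we may assume $w_z\ne0$ and write the in-plane part of $w$ as $kw_z(\x'-\x)$. The in-plane battery term is then $-k^3w_z\,\e_z\times[\mathbf b_{nm}-a_{nm}(\x'-\x)]$. The bracket has the same sum around every loop as $\mathbf b_{nm}$ with apex $\x'$. In both cases the internal energy of $C$ is at least
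\[
k^{2j+2}\left[(\e\cdot w)^2g_j(C)-\varepsilon\right].
\]

Let $\chi_m'$ indicate that the $(r-\eta)$-cluster of $m$ reaches distance $\alpha$ from $m$. By (P2), all such sites away from the boundary lie in one component within the square. By Eq.~(\ref{slow}), $\e\cdot u_m$ has a common value $\gamma$ on them, up to $\varepsilon$.

Consider the variables $\chi_m'$ and $\chi_m'g_j(C)/|C|$, the latter set to zero for $|C|>\alpha$. They are bounded by a power of $\alpha$, depend only on sites within $O(\alpha)$, and have means no smaller than a power of $1/\alpha$. By Chebyshev's inequality, their averages over a large enough square are asymptotic to their means. These means are at least those for the infinite cluster, up to negligible terms.

With Eq.~(\ref{mean}), the contribution of the square to $\Phi$ per unit area is thus at least $\theta[(\gamma-1)^2+\gamma^2\Gamma_j/s]$, up to errors that vanish as $\alpha\to\infty$ and then $\eta\to0$. On the exceptional event the contribution is nonnegative. Equality therefore holds in Eq.~(\ref{upper}), which is the Laplace transform of Eq.~(\ref{res5}).

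\end{document}
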